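\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80.0pt,tmargin=90.0pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}
\title[Uniqueness of highest weight structures]{A short proof of uniqueness for lower finite highest weight structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coulembier's theorem that a finite length category with a simple preserving duality has at most one lower finite highest weight structure. The proof is a single induction on the weight and involves no extension groups beyond degree two. It also applies to arbitrary highest weight structures on the ind-completion.
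\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Co1}, Coulembier showed that the standard modules of a quasi-hereditary algebra with a simple preserving duality are determined by the algebra. Mazorchuk and Persson Westin \cite{MPW} generalised this to standardly stratified algebras. Both proofs start from projective modules attached to maximal weights, and neither projective objects nor maximal weights need exist in a lower finite highest weight category.

The lower finite case was settled in \cite[Theorem~4.2.1]{Co2}. There the minimal weights of the essential order are detected by the vanishing of $\Ext^2(L,L)$, and the other weights are reached by passing to Serre quotients. To do so one has to prove that these quotients are again highest weight categories and that truncated subcategories are extension full. This in turn uses BGG reciprocity and results on extensions in the ind-completion. Recently, Hirota \cite{Hi} recovered the finite case from a uniqueness theorem for tilting objects, proved with minimal complexes in the derived category. That theorem assumes enough projectives. Its key lemma does not, but to apply it one needs the theory of tilting objects, including the vanishing of their extensions in all positive degrees.

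The aim of this paper is to prove \cite[Theorem~4.2.1]{Co2} with none of these tools. We compare two families of costandard objects $\nabla$ and $\nabla'$ directly. If they agree below $\lambda$, then a look at one maximal composition factor shows that $\nabla(\lambda)$ embeds in $\nabla'(\lambda)$. Two exact sequences then show that the cokernel is zero. The input consists of three properties of costandard objects, which can be read off from the definition of Riche and Williamson \cite{RW}. We also derive them from the definition of Brundan and Stroppel \cite{BS}, so the equivalence of the two definitions is not needed either.

The second half of this argument is an adaptation of a known idea. That a duality produces non-zero extensions of even degree between an object and its dual goes back to Erdmann and Parker \cite{EP} and to Mazorchuk and Ovsienko \cite{MO}. The form we need is very close to \cite[Lemma~4.2.3, Remark~4.2.4 and Lemma~4.4.2(1)]{Co2}. Induction along one of the two orders also appears, in the downward direction, in \cite{Co1}. Our contribution is the embedding in the first half. It allows the degree two argument to be applied at every weight without changing the category.

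Finally, the proof asks very little of the second structure. It therefore also gives the answer, found in \cite[\S 4.4]{Co2}, to a question of Achar: the ind-completion has no further highest weight structures in the sense of Cline, Parshall and Scott \cite{CPS}.

Section~\ref{Prel} fixes notation and Section~\ref{SecDef} contains the definitions and the three properties. Uniqueness is proved in Section~\ref{SecUniq}. The example in Section~\ref{SecExam} shows that the property in degree two cannot be left out.

\section{Preliminaries}\label{Prel}
Throughout, $k$ is an arbitrary field.

\subsection{Finite length categories}

\subsubsection{} Let $\bC$ be a {\bf finite length category}, that is, an essentially small $k$-linear abelian category with objects of finite length and finite dimensional morphism spaces. Let $L(\lambda)$, $\lambda\in\Lambda$, represent the isomorphism classes of simple objects. We call $\lambda$ a {\bf weight} of an object $M$ if $L(\lambda)$ is a subquotient of $M$. For $\Omega\subset\Lambda$, the objects with all weights in $\Omega$ form a Serre subcategory $\bC_\Omega$.

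We write $\Ext^i$ for Yoneda extension groups in $\bC$ and use their natural long exact sequences, see \cite[Chapter~VII]{Mi}. As $\bC_\Omega$ is closed under extensions, we have $\Ext^1(M,N)=0$ whenever $M\in\bC_\Omega$ and $N$ is an injective object of $\bC_\Omega$.

\subsubsection{} A {\bf duality} on $\bC$ is an equivalence $\Psi:\bC^{\op}\to\bC$ with $\Psi L(\lambda)\simeq L(\lambda)$ for all $\lambda\in\Lambda$. It need not be involutive. Being exact, it preserves the set of weights of each object and induces isomorphisms $\Ext^1(M,N)\simeq\Ext^1(\Psi N,\Psi M)$.

\subsection{Ind-completion}
The ind-completion $\Ind\bC$ is a Grothendieck category in which $\bC$ is the Serre subcategory of objects of finite length, and every object is the directed union of its subobjects of finite length, see \cite[Chapitre~II]{Ga}. We write $I(\lambda)$ for the injective hull of $L(\lambda)$ in $\Ind\bC$. The ind-completion plays a role only in the $\ast$-version of Definition~\ref{DefHWC} and in Section~\ref{SecCPS}.

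\section{Lower finite highest weight categories}\label{SecDef}

\subsection{Definitions}
For a partial order $\le$ on $\Lambda$, we write $\bC_{\le\lambda}$ for $\bC_\Omega$ with $\Omega=\{\mu\,|\,\mu\le\lambda\}$. The order is {\bf lower finite} if all these sets $\Omega$ are finite. An {\bf ideal} is a downward closed subset of $\Lambda$. We follow \cite[Definition~3.1.2]{Co2}, where the $\dagger$-version comes from \cite{RW} and the $\ast$-version from \cite{BS}.

\begin{definition}\label{DefHWC}
A lower finite partial order $\le$ on $\Lambda$ is a {\bf lower finite highest weight structure} on $\bC$ if (i$\dagger$)--(iii$\dagger$) hold for all $\lambda\in\Lambda$, or if (i$\ast$)--(iii$\ast$) hold for all $\lambda\in\Lambda$.
\begin{enumerate}
\item[(i$\dagger$)] In $\bC_{\le\lambda}$, there is an injective hull $\nabla(\lambda)$ and a projective cover $\Delta(\lambda)$ of $L(\lambda)$.
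\item[(ii$\dagger$)] $[\nabla(\lambda):L(\lambda)]=1$, and $\nabla(\lambda)$ is injective in $\bC_\Omega$ whenever $\lambda$ is a maximal element of a finite ideal $\Omega$.
\item[(iii$\dagger$)] $\Ext^2(\Delta(\lambda),\nabla(\mu))=0$ for all $\mu\in\Lambda$.
\end{enumerate}
\smallskip
\begin{enumerate}
\item[(i$\ast$)] $\bC_{\le\lambda}$ is equivalent to the category of finite dimensional modules over a finite dimensional algebra.
\item[(ii$\ast$)] The largest subobject $\nabla(\lambda)\subset I(\lambda)$ with all weights $\le\lambda$ satisfies $[\nabla(\lambda):L(\lambda)]=1$.
\item[(iii$\ast$)] $I(\lambda)$ is a directed union of subobjects which have finite filtrations with quotients of the form $\nabla(\nu)$, $\nu\ge\lambda$.
\end{enumerate}
Two structures, with {\bf costandard objects} $\nabla(\lambda)$ and $\nabla'(\lambda)$, are {\bf equivalent} if $\nabla(\lambda)\simeq\nabla'(\lambda)$ for all $\lambda\in\Lambda$.
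\end{definition}

\subsubsection{}\label{DelNab} In the $\ast$-version too, $\nabla(\lambda)$ is the injective hull of $L(\lambda)$ in $\bC_{\le\lambda}$, and we write $\Delta(\lambda)$ for the projective cover there. Both exist by (i$\ast$). A duality $\Psi$ restricts to a duality of $\bC_{\le\lambda}$, so in either version $\Psi\nabla(\lambda)\simeq\Delta(\lambda)$.

\subsection{Three properties of costandard objects}
The following facts are standard.

\begin{lemma}\label{LemBasic}
For a lower finite highest weight structure $\le$ on $\bC$ and $\lambda\in\Lambda$:
\begin{enumerate}
\item the socle of $\nabla(\lambda)$ is $L(\lambda)$, and all weights of $\nabla(\lambda)/L(\lambda)$ are $<\lambda$;
\item $\Ext^1(M,\nabla(\lambda))=0$ if $M\in\bC$ has no weight $>\lambda$;
\item $\Ext^2(\Delta(\lambda),\nabla(\lambda))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate in both versions. In part (2) we can assume that $M=L(\mu)$ with $\mu\not>\lambda$, by induction on the length of $M$.

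In the $\dagger$-version, (3) is an axiom, and (2) is (ii$\dagger$) for the ideal generated by $\lambda$ and $\mu$.

Now consider the $\ast$-version. Take a class $x\in\Ext^i(M,\nabla(\lambda))$, with $i\in\{1,2\}$ and $M\in\bC$, represented by an exact sequence which begins with $0\to\nabla(\lambda)\to X$. Then $x$ is in the image of the connecting map from $\Ext^{i-1}(M,X/\nabla(\lambda))$. The inclusion $\nabla(\lambda)\subset I(\lambda)$ extends to a morphism $X\to I(\lambda)$, which lands in one of the subobjects $J$ in (iii$\ast$). By naturality, $x$ is in the image of the connecting map from $\Ext^{i-1}(M,J/\nabla(\lambda))$. The lowest term in the filtration of $J$ is a costandard object with socle $L(\lambda)$, so it is the subobject $\nabla(\lambda)$. Thus $J/\nabla(\lambda)$ is filtered by objects $\nabla(\nu)$ with $\nu\ge\lambda$, and $x=0$ provided that
$$\Ext^{i-1}(M,\nabla(\nu))=0\qquad\mbox{for all $\nu\ge\lambda$.}$$
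This holds for $i=2$ and $M=\Delta(\lambda)$, since $\Delta(\lambda)\in\bC_{\le\nu}$, which gives (3). By (1) it holds for $i=1$ and $M=L(\mu)$ with $\mu\not\ge\lambda$. The remaining case $\mu=\lambda$ of (2) follows from injectivity of $\nabla(\lambda)$ in $\bC_{\le\lambda}$.
\end{proof}

\section{Uniqueness of lower finite highest weight structures}\label{SecUniq}

\subsection{The uniqueness theorem}

\begin{theorem}[{\cite[Theorem~4.2.1]{Co2}}]\label{ThmUniq}
If a finite length category $\bC$ has a duality $\Psi$, then any two lower finite highest weight structures on $\bC$ are equivalent.
\end{theorem}
\begin{proof}
Let $\le$ and $\le'$ be two structures, with costandard objects $\nabla$ and $\nabla'$. Since $\le$ is lower finite, we can use induction along $\le$. So fix $\lambda\in\Lambda$ and assume that $\nabla(\mu)\simeq\nabla'(\mu)$ for all $\mu<\lambda$. The object $\Delta:=\Delta(\lambda)\simeq\Psi\nabla(\lambda)$ has the same weights as $\nabla(\lambda)$. Its top is $L(\lambda)$, so
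\begin{equation}\label{eqTop}
\Hom(\Delta,N)=0\qquad\mbox{unless $\lambda$ is a weight of $N$.}
\end{equation}

\emph{Step 1: $\nabla(\lambda)$ embeds in $\nabla'(\lambda)$.} Let $\mu$ be $\le'$-maximal among the weights of $\Delta$, and choose a subobject $K\subset\Delta$ with $K\tto L(\mu)$. By Lemma~\ref{LemBasic}(2) for $\le'$, we have $\Ext^1(\Delta/K,\nabla'(\mu))=0$, so the non-zero morphism $K\tto L(\mu)\hookrightarrow\nabla'(\mu)$ extends to $\Delta$. By \eqref{eqTop}, $\lambda$ is a weight of $\nabla'(\mu)$. This rules out $\mu<\lambda$, because then $\nabla'(\mu)\simeq\nabla(\mu)\in\bC_{\le\mu}$. Hence $\mu=\lambda$.

It follows that neither $\nabla(\lambda)$ nor $\Delta$ has a weight $>'\lambda$, so Lemma~\ref{LemBasic}(2) for $\le'$ gives
\begin{equation}\label{eqVan}
\Ext^1(\nabla(\lambda)/L(\lambda),\nabla'(\lambda))=0\qquad\mbox{and}\qquad\Ext^1(\Delta,\nabla'(\lambda))=0.
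\end{equation}
By the first equality, $L(\lambda)\hookrightarrow\nabla'(\lambda)$ extends to a morphism $\nabla(\lambda)\to\nabla'(\lambda)$. This is a monomorphism, since it is one on the socle.

\emph{Step 2: the cokernel $Q$ is zero.} As $Q$ is a quotient of $\nabla'(\lambda)/L(\lambda)$, it does not have $\lambda$ as a weight. Suppose that $Q$ has a simple subobject $S$. In the exact sequences
\begin{gather*}
\Ext^1(\Delta,\nabla'(\lambda))\to\Ext^1(\Delta,Q)\to\Ext^2(\Delta,\nabla(\lambda)),\\
\Hom(\Delta,Q/S)\to\Ext^1(\Delta,S)\to\Ext^1(\Delta,Q),
\end{gather*}
the outer terms of the first vanish by \eqref{eqVan} and Lemma~\ref{LemBasic}(3), and the left term of the second vanishes by \eqref{eqTop}. So $\Ext^1(\Delta,S)=0$, and therefore
$$\Ext^1(S,\nabla(\lambda))\;\simeq\;\Ext^1(\Psi\nabla(\lambda),\Psi S)\;\simeq\;\Ext^1(\Delta,S)\;=\;0.$$
Thus $S\hookrightarrow Q$ lifts to $S\hookrightarrow\nabla'(\lambda)$. This forces $S\simeq L(\lambda)$, although $\lambda$ is not a weight of $Q$. We conclude that $Q=0$ and $\nabla(\lambda)\simeq\nabla'(\lambda)$.
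\end{proof}

\begin{remark}
By \ref{DelNab}, the standard objects $\Delta(\lambda)$ of the two structures agree as well. So do the essential orders of \cite[Definition~4.1.3]{Co2}, which are defined in terms of the weights of standard and costandard objects.
\end{remark}

\subsection{Highest weight structures on the ind-completion}\label{SecCPS}
About $\le'$, the above proof used only parts (1) and (2) of Lemma~\ref{LemBasic}. In particular, the second order needs no finiteness condition.

\begin{theorem}\label{ThmGen}
Let $\bC$ have a duality and a lower finite highest weight structure $\le$. Consider any partial order $\le'$ on $\Lambda$ and objects $A(\lambda)\in\Ind\bC$ such that, for all $\lambda\in\Lambda$:
\begin{enumerate}
\item the socle of $A(\lambda)$ is $L(\lambda)$, and all weights of $A(\lambda)/L(\lambda)$ are $<'\lambda$;
\item $\Ext^1_{\Ind\bC}(L(\mu),A(\lambda))=0$ unless $\mu>'\lambda$.
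\end{enumerate}
Then $A(\lambda)\simeq\nabla(\lambda)$ for all $\lambda\in\Lambda$.
\end{theorem}
\begin{proof}
We run the proof of Theorem~\ref{ThmUniq} in $\Ind\bC$, with $A$ in place of $\nabla'$. By induction on length, (2) gives $\Ext^1_{\Ind\bC}(M,A(\lambda))=0$ for every $M\in\bC$ without weights $>'\lambda$, so Step~1 is unchanged. For Step~2, note that every non-zero object of $\Ind\bC$ has a simple subobject, and that $\Ext^1$ between objects of $\bC$ is the same in $\bC$ and in $\Ind\bC$.

It only remains to check that $\Ext^2_{\Ind\bC}(\Delta(\lambda),\nabla(\lambda))=0$. Consider an exact sequence
$$0\to\nabla(\lambda)\to X\to Y\to\Delta(\lambda)\to0$$
in $\Ind\bC$. Choose $Y'\subset Y$ of finite length which maps onto $\Delta(\lambda)$, and let $X'\subset X$ be its preimage. Then $X'$ has finite length too. Replacing $X,Y$ by $X',Y'$ gives an exact sequence in $\bC$ which represents the same class, and that class is zero by Lemma~\ref{LemBasic}(3).
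\end{proof}

\begin{corollary}[{\cite[\S 4.4]{Co2}}]
Let $\bC$ have a duality and a lower finite highest weight structure. Then every highest weight structure on $\Ind\bC$ in the sense of \cite[Definition~3.1]{CPS} has the $\nabla(\lambda)$ as its costandard objects.
\end{corollary}
\begin{proof}
Such a structure includes a partial order $\le'$ and costandard objects $L(\lambda)\subset A(\lambda)\subset I(\lambda)$. By its axioms, all weights of $A(\lambda)/L(\lambda)$ are $<'\lambda$, and $I(\lambda)/A(\lambda)$ has an exhaustive ascending filtration with quotients $A(\nu)$, $\nu>'\lambda$. So \ref{ThmGen}(1) holds. Moreover, $\Ext^1_{\Ind\bC}(L(\mu),A(\lambda))$ is a quotient of $\Hom(L(\mu),I(\lambda)/A(\lambda))$, which is zero unless $\mu>'\lambda$. So \ref{ThmGen}(2) holds as well.
\end{proof}

\section{An example}\label{SecExam}

Parts (1) and (2) of Lemma~\ref{LemBasic} do not suffice for uniqueness. Let $\bC$ be the category of finite dimensional modules over the path algebra of $1\rightleftarrows2$, modulo all paths of length two. The anti-automorphism which fixes the vertices and exchanges the arrows gives a duality. For $\{i,j\}=\{1,2\}$ we have $I(i)/L(i)\simeq L(j)$ and $\Ext^1(L(i),L(i))=0$. Hence, for either order $i<j$, the objects $\nabla(i)=L(i)$ and $\nabla(j)=I(j)$ satisfy (1) and (2), and the two orders give different families. Part (3) fails for both, since $\Delta(i)=L(i)$ and
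$$\Ext^2(L(i),L(i))\;\simeq\;\Ext^1(L(i),L(j))\;\not=\;0.$$

\end{document}
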